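\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\IGr}{\mathbf{IGr}}
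\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}

\title[Cohomology of periplectic Grassmannians]{Cohomology of periplectic Grassmannians \\ via Bott's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sam and Snowden that the coherent cohomology of a periplectic Grassmannian is the tensor product of the singular cohomology of an isotropic Grassmannian and the syzygies of a determinantal variety (or of its double cover). One application of Bott's theorem gives the additive structure. The multiplicative structure then follows from a linear independence statement at a general point. Splitting rings, normality criteria and rational singularities are not needed.
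\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SS2}, a sequel to their work \cite{SS1} on super Grassmannians, Sam and Snowden determined the cohomology of the structure sheaf of the periplectic Grassmannian $X$. Their answer is a factorization
\[
  \rH^*(X,\cO_X) = A \otimes E .
\]
Here $A$, the ring of invariants, is the singular cohomology of a Lagrangian or orthogonal Grassmannian, and $E$ is a representation of the periplectic supergroup made of the syzygies of a variety $Z'$ of determinantal type. This article gives a short proof of their theorem, which is stated in full as Theorem~\ref{thm:main}.

We start as they do. The sheaf $\cO_X$ has a filtration whose associated graded is the exterior algebra on the bundle
\[
  \xi = \lw^2 \cR \oplus \Sym^2 \cQ^*
\]
over an ordinary Grassmannian. This bundle gives the linear equations of a vector bundle $Y$ inside a trivial bundle. If $\cO_Y$ has no higher cohomology, then the geometric method of Kempf, Lascoux and Weyman \cite[Chapter 5]{weyman} identifies the cohomology of $\lw \xi$ with the syzygies of the ring $B=\Gamma(Y,\cO_Y)$. So one has to prove this vanishing, and to show that $B$ is free over $\cO_{Z'}$ with fiber $A$.

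These two statements occupy \S\S 2--4 of \cite{SS2}. A candidate for $B$ is constructed there from a theory of splitting rings in types BC and D. It is proved to be normal by a study of the components of a discriminant, and to have rational singularities by codimension estimates on an auxiliary resolution. The cohomology of $\lw \xi$ is obtained at the very end.

We reverse the order. The irreducible summands of $\lw\xi$ are indexed by choices of signs, and in these terms Bott's algorithm takes one paragraph. Its output shows that $\cO_Y$ has no higher cohomology and that $B$ has the Hilbert series of $A \otimes \cO_{Z'}$. A proposed basis of $B$ over $\cO_{Z'}$ therefore only needs to be linearly independent. This can be tested on diagonal matrices with distinct eigenvalues, so the discriminant locus never has to be examined. We use no result of \cite{SS1} or \cite{SS2}. The outside inputs are classical: Bott's theorem, two plethysm formulas, the Cauchy formula, the first fundamental theorem of invariant theory, and the theorems of Borel and Chevalley on Weyl group invariants.

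Several ideas are taken from Sam and Snowden: the passage to $Y$, the variety $Z'$, the use of eigenvalues to produce functions on $Y$, and the use of parity and weights to return to $X$. The special case of our Bott calculation that involves just one summand of $\xi$ is the calculation of J\'ozefiak--Pragacz--Weyman \cite{JPW}, in the form given in \cite[\S\S 6.3, 6.4]{weyman}. The indexing by signs is that of Kostant's theorem \cite{kostant} in types C and D. Applying Bott's theorem to an associated graded sheaf is a familiar method in supergeometry; see \cite{OS}, which concerns vector fields on the same supervarieties, and \cite{GGNW}. For the super Grassmannian, the introduction of \cite{bwfact} sets this method aside because of its combinatorics. It is easy here because one summand of $\xi$ involves only $\cR$ and the other only $\cQ$, so no Littlewood--Richardson coefficients arise.

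The Bott calculation is in \S\ref{sec:bott}, and the ring $B$ is determined in \S\ref{sec:det}. In \S\ref{sec:super} we deduce the main theorem. As a supplement, we also show that the nonzero graded pieces of $E$ are irreducible.

\section{Signed sets} \label{sec:bott}

\subsection{Notation}

The following notation is used throughout.
\begin{itemize}
\item $V$ is a complex vector space of dimension $n=r+s$, where $r,s>0$.
\item $\Gr$ is the Grassmannian of $r$-dimensional subspaces of $V$, with tautological subbundle $\cR$ and quotient bundle $\cQ$, and $\xi=\lw^2\cR \oplus \Sym^2\cQ^*$.
\item There are two cases. In each we define integers $k,m$ and a summand $\xi'$ of $\xi$:
\[
\begin{array}{llll}
\text{the \emph{skew case}, } 2r>n: & k=s, & m=k, & \xi'=\lw^2\cR;\\[2pt]
\text{the \emph{symmetric case}, } 2r\le n: \quad & k=r, \quad & m=k-1, \quad & \xi'=\Sym^2\cQ^*.
\end{array}
\]
Thus $k=\min(r,s)$ and $m=\min(r-1,s)$.
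\item $[a]=\{1,\dots,a\}$. A finite set $I$ of integers has cardinality $\#I$ and sum $\|I\|$.
\item $\rho=(s,\dots,1,0,-1,\dots,1-r) \in \bZ^n$, and $\bS_\lambda$ is the Schur functor of highest weight $\lambda$.
\end{itemize}

We recall Bott's theorem (\cite{bott}, \cite[\S 4.1]{weyman}). Let $\alpha\in\bZ^s$ and $\beta\in\bZ^r$ be weakly decreasing, and put $\gamma=(\alpha,\beta)+\rho$. If $\gamma$ has a repeated entry, then $\bS_\alpha\cQ\otimes\bS_\beta\cR$ has no cohomology. Otherwise, let $\nu+\rho$ be the decreasing rearrangement of $\gamma$. Then the only nonzero cohomology group is $\bS_\nu V$, and its degree is the number of inversions of $\gamma$, that is, of pairs $i<j$ with $\gamma_i<\gamma_j$.

\subsection{Exterior powers}

\begin{lemma} \label{lem:signs}
There are decompositions
\[
  \lw^d(\lw^2\cR)=\bigoplus_{I\subseteq[r-1],\ \|I\|=d}\bS_{\beta(I)}\cR,
  \qquad
  \lw^d(\Sym^2\cQ^*)=\bigoplus_{J\subseteq[s],\ \|J\|=d}\bS_{\alpha(J)}\cQ,
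\]
in which the weights are as follows.
\begin{enumerate}
\item The entries of $\beta(I)+(0,-1,\dots,1-r)$ are $0$, the numbers $i$ for $i\in I$, and the numbers $-i$ for $i\in[r-1]\setminus I$.
\item The entries of $\alpha(J)+(s,\dots,1)$ are the numbers $-j$ for $j\in J$, and $j$ for $j\in[s]\setminus J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\lw^d\circ\lw^2$ is the sum of the $\bS_\lambda$ for which $\lambda$ has Frobenius symbol $(i_1-1,i_2-1,\dots \mid i_1,i_2,\dots)$, where $i_1>i_2>\cdots$ are positive with sum $d$. For $\lw^d\circ\Sym^2$ one takes the transposed partitions \cite[Proposition 2.3.9]{weyman}. If $\lambda=(a_1,a_2,\dots\mid b_1,b_2,\dots)$ has at most $\ell$ rows, then the set $\{\lambda_j-j+1 : j\in[\ell]\}$ is obtained from $\{0,-1,\dots,1-\ell\}$ by replacing each $-b_i$ with $a_i+1$ \cite[I, (1.7)]{macdonald}. With $\ell=r$ this is (a). For (b), take $\ell=s$ and note that $\bS_\lambda(\cQ^*)=\bS_\alpha\cQ$, where $\alpha+(s,\dots,1)$ has entries $j-\lambda_j$.
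\end{proof}

\subsection{Cohomology}

Put $\Omega=\{m+1,\dots,n-m-1\}$. The entries of $\rho$ are $m,\dots,-m$, together with one entry of absolute value $i$ for each $i\in\Omega$. These last entries are negative in the skew case and positive in the symmetric case. Given $D\subseteq\Omega$, change the signs of the entries of $\rho$ whose absolute value lies in $D$, sort the result into decreasing order, and call it $\nu(D)+\rho$. The irreducible representations
\[
  L_D=\bS_{\nu(D)}V
\]
of $\GL(V)$ are pairwise non-isomorphic, and $L_\emptyset=\bC$.

\begin{proposition} \label{prop:bott}
The representation $\rH^q(\Gr,\lw^p\xi)$ is the direct sum of one copy of $L_D$ for each pair of subsets $T\subseteq[m]$ and $D\subseteq\Omega$ with
\[
  p=2\|T\|+\|D\|, \qquad q=2\|T\|+k\cdot\#D.
\]
The terms with $T=\emptyset$ make up $\rH^q(\Gr,\lw^p\xi')$.
\end{proposition}

\begin{proof}
Apply Bott's theorem to the summand $\bS_{\alpha(J)}\cQ\otimes\bS_{\beta(I)}\cR$ of $\lw^p\xi$, where $p=\|I\|+\|J\|$. The sequence $\gamma$ consists of the two decreasing blocks in Lemma~\ref{lem:signs}, with (b) first. The absolute values common to both blocks are $1,\dots,m$. So $\gamma$ has no repetition exactly when $I\cap[m]=J\cap[m]$. Assume this, call the common set $T$, and put $D=(I\cup J)\setminus[m]$. One of $I,J$ is $T$ and the other is $T\cup D$, the latter being the one attached to $\xi'$. Hence $p=2\|T\|+\|D\|$, and $\gamma$ sorts to $\nu(D)+\rho$.

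An inversion is a pair of entries $a<b$ with $a$ in the first block and $b$ in the second. We count them according to $i=\max(|a|,|b|)$. Either $a=-i$ or $b=i$, so $i\in T\cup D$. If $i\in T$, we get the pair $(-i,i)$, the $i$ pairs $(-i,b)$ with $|b|<i$, and the $i-1$ pairs $(a,i)$ with $|a|<i$, for a total of $2i$. If $i\in D$, the one entry of absolute value $i$ forms an inversion with each of the $k$ entries of the other block. This gives the formula for $q$.
\end{proof}

\begin{corollary} \label{cor:bott}
If $L_D$ occurs in $\rH^q(\Gr,\lw^p\xi)$, then $q\equiv k\cdot\#D \pmod 2$, and $p-q$ equals
\[
  \delta(D):=\sum_{i\in D}(i-k)\ \ge\ 0.
\]
If $\delta(D)=0$, then either $D=\emptyset$, or we are in the symmetric case, $D=\{k\}$ and $L_D=\lw^{2k}V^*$.
\end{corollary}

\begin{proof}
Elements of $\Omega$ are at least $k+1$ in the skew case and at least $k$ in the symmetric case. In the latter case, $\nu(\{k\})=(0^{n-2k},(-1)^{2k})$.
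\end{proof}

\section{The determinantal variety} \label{sec:det}

Let $W=\lw^2V^*\oplus\Sym^2V$. Its points are pairs $(f,g)$ with $f\colon V\to V^*$ skew-symmetric and $g\colon V^*\to V$ symmetric. Let $S=\Sym(W^*)$, with its usual grading. Note that $\xi$ is a subbundle of $W^*\otimes\cO_{\Gr}$. To treat the two cases together, for $R\in\Gr$ and $(f,g)\in W$ we write
\[
  (U,F,y,z)=
  \begin{cases}
    (V^*,R^\perp,f,g) & \text{in the skew case,}\\
    (V,R,g,f) & \text{in the symmetric case,}
  \end{cases}
\]
where $\perp$ always means the annihilator in the dual space. Then $\Gr$ is the variety of $k$-dimensional subspaces $F\subset U$, and the maps $y\colon U^*\to U$ and $z\colon U\to U^*$ have opposite symmetry.

\subsection{Invariant theory} \label{ss:invariants}

Let $N$ be a vector space with basis $e_1,\dots,e_k,e'_1,\dots,e'_k$. Let
\[
  \omega=\sum_i (e_i\otimes e_i'\pm e_i'\otimes e_i)\colon N^*\to N
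\]
have the same symmetry as $y$. Let $K=\mathbf{Sp}(N)$ in the skew case and $K=\mathbf{SO}(N)$ in the symmetric case, and let $\fk$ be its Lie algebra. Let $M$ be the vector space of pairs $(\phi,z)$, where $\phi\in\Hom(N,U)$ and $z$ is as above. The group $K$ acts on $M$ through $N$, and we define
\[
  \cO_{Z'}=\bC[M]^K.
\]
The map $(\phi,z)\mapsto(\phi\omega\phi^*,z)$ makes $\bC[M]$ and $\cO_{Z'}$ into graded $S$-algebras, with the entries of $\phi$ in degree $1/2$. By the first fundamental theorem \cite[Theorems 2.9.A, 6.1.A]{weyl}, $\cO_{Z'}$ is generated by the entries of $z$ and $\phi\omega\phi^*$, together with the maximal minors of $\phi$ in the symmetric case. Thus in the skew case $Z'\subseteq W$ is the reduced locus where $f$ has rank at most $2(n-r)$. In the symmetric case it is the double cover, used in \cite[\S 4.1]{SS2}, of the locus where $g$ has rank at most $2r$.

Let $P_0=\mathrm{span}(e_1,\dots,e_k)$, and let $\IGr$ be its $K$-orbit. This is the Lagrangian Grassmannian of $N$, or a connected component of the maximal orthogonal Grassmannian. Put
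\[
  A=\rH^*_{\mathrm{sing}}(\IGr,\bC).
\]
Let $\ft\subseteq\fk$ be the diagonal Cartan subalgebra, and let $t_i \in \ft^*$ be the eigenvalue on $e_i$. The Weyl group $\fW$ consists of the signed permutations of the $t_i$, with an even number of sign changes in the symmetric case. It contains $\fS_k$ with index $2^m$. Give each $t_i$ degree $2$, and put
\[
  \Lambda=\bC[t_1,\dots,t_k]^{\fS_k},\qquad \Theta=\bC[t_1,\dots,t_k]^{\fW}.
\]
We need two classical facts.
\begin{itemize}
\item (Borel \cite[\S 26]{borel}.) We have $A=\Lambda/\Theta_+\Lambda$, and its Hilbert series is $\prod_{i=1}^m(1+\tau^{2i})$.
\item (Chevalley, see \cite[\S 23.1]{humphreys}.) Each $\theta\in\Theta$ extends to a $K$-invariant polynomial $\tilde\theta$ on $\fk$.
\end{itemize}
If $x\in\fk$ preserves $P_0$, then $\tilde\theta(x)$ is the value of $\theta$ on the eigenvalues of $x|_{P_0}$. Indeed, conjugation by $\GL(P_0)\subseteq K$ moves $x$ into the standard Borel subalgebra, where an invariant polynomial depends only on the diagonal entries.

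\subsection{Statement of results}

The subbundles of $\Gr\times W$ cut out by $\xi'$ and $\xi$ are
\[
  Y'=\{(F,y,z) : y(F^\perp)\subseteq F\},\qquad
  Y=\{(F,y,z)\in Y' : z(F)\subseteq F^\perp\}.
\]
Let $B'$ and $B$ be their rings of global functions. These are graded $S$-algebras, and restriction makes $B$ a $B'$-algebra. At a point of $Y$, the operator $yz$ preserves $F$. Evaluating symmetric polynomials on the eigenvalues of $yz|_F$ defines a homomorphism of graded rings
\[
  \chi\colon\Lambda\to B^{\GL(V)}.
\]
Fix homogeneous elements $a_1,\dots,a_{2^m}\in\Lambda$ that lift a basis of $A$.

\begin{theorem} \label{thm:det}
The following statements hold, and all maps are $\GL(V)$-equivariant.
\begin{enumerate}
\item The graded $S$-algebras $B'$ and $\cO_{Z'}$ are naturally isomorphic.
\item The elements $\chi(a_i)$ form a basis of $B$ as a $B'$-module.
\item The map $\chi$ induces a ring homomorphism $A\to B/S_+B=\Tor^S_0(B,\bC)$, and multiplication gives an isomorphism
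\[
  A\otimes\Tor^S_*(\cO_{Z'},\bC)\to\Tor^S_*(B,\bC).
\]
\end{enumerate}
\end{theorem}

\subsection{Betti numbers}

The next lemma is the geometric method \cite[Theorem 5.1.2]{weyman}. We include the argument because we need products. Products are understood up to the usual Koszul signs. These play no role, since we only multiply by classes all of whose degrees are even.

\begin{lemma} \label{lem:tor}
The sheaf $\cO_Y$ has no higher cohomology, and there are natural isomorphisms
\[
  \Tor_p^S(B,\bC)_{p+q}=\rH^q(\Gr,\lw^{p+q}\xi)
\]
compatible with products. The same holds for $Y'$, $B'$ and $\xi'$.
\end{lemma}

\begin{proof}
Let $\eta=(W^*\otimes\cO_{\Gr})/\xi$, so that $\rH^i(Y,\cO_Y)=\rH^i(\Gr,\Sym\eta)$. The sheaf $\Sym\eta$ has a finite Koszul resolution with $p$th term $\lw^p\xi\otimes S$. For $i>0$ we have $\rH^{i+p}(\Gr,\lw^p\xi)=0$ for all $p$ by Corollary~\ref{cor:bott}, and so $\rH^i(\Gr,\Sym\eta)=0$.

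Now consider the Koszul complex $\cK=\lw W^*\otimes\Sym\eta$, a sheaf of differential graded algebras. Its terms have no higher cohomology, so its hypercohomology is the homology of $\lw W^*\otimes B$, which is the algebra $\Tor^S_*(B,\bC)$. On the other hand, the inclusion of the subalgebra $\lw\xi$, with zero differential, into $\cK$ is a quasi-isomorphism, because locally $W^*\otimes\cO_{\Gr}=\xi\oplus\eta$. Since $\lw^d\xi$ lies in homological degree $d$ and internal degree $d$, this gives the formula. The proof for $\xi'$ is identical.
\end{proof}

Thus the pair $(T,D)$ of Proposition~\ref{prop:bott} contributes $L_D$ to $\Tor^S_{\delta(D)}(B,\bC)$ in degree $2\|T\|+\|D\|$, and the pairs with $T=\emptyset$ give $\Tor^S_*(B',\bC)$. Taking alternating sums, we get an equality of Hilbert series
\begin{equation} \label{eq:hilb}
  \mathrm{Hilb}_B(\tau)=\mathrm{Hilb}_{B'}(\tau)\prod_{i=1}^m(1+\tau^{2i})=\mathrm{Hilb}_{B'}(\tau)\,\mathrm{Hilb}_A(\tau).
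\end{equation}
Corollary~\ref{cor:bott} also gives the generators of the $S$-module $B'$:
\begin{equation} \label{eq:gens}
  B'/S_+B'=
  \begin{cases}
    \bC & \text{in the skew case,}\\
    \bC\oplus\lw^{2k}V^*, \text{ in degrees $0$ and $k$,} & \text{in the symmetric case.}
  \end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:det}}

For $P\in\IGr$ and $(\phi,z)\in M$ with $\phi|_P$ injective, put
\[
  \sigma_P(\phi,z)=(\phi(P),\ \phi\omega\phi^*,\ z).
\]
This point lies in $Y'$ because $\omega(P^\perp)=P$. The map $\sigma_{P_0}$ is onto $Y'$. Indeed, if $(F,y,z)\in Y'$ and $u_1,\dots,u_k$ is a basis of $F$, then $y=\sum_i(u_i\otimes u_i'\pm u_i'\otimes u_i)$ for some $u_i'\in U$, and we can take $\phi(e_i)=u_i$ and $\phi(e_i')=u_i'$.

Also put $x=x(\phi,z)=\omega\phi^*z\phi$. The algebra $\fk$ consists of the maps $\omega h$ where $h\colon N\to N^*$ has symmetry opposite to that of $\omega$. So $x$ is a $K$-equivariant map $M\to\fk$, and it is surjective since $2k\le n$. The condition $z(\phi(P))\subseteq\phi(P)^\perp$ says that $\phi^*z\phi(P)\subseteq P^\perp$, and for $y=\phi\omega\phi^*$ we have $yz\phi=\phi x$. Therefore:
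\begin{equation} \label{eq:key}
\begin{gathered}
  \text{$\sigma_P(\phi,z)$ lies in $Y$ if and only if $x(P)\subseteq P$, and then the value}\\
  \text{of $\chi(a)$ at this point is the value of $a$ on the eigenvalues of $x|_P$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of (a)]
The map $\sigma_{P_0}$ is defined outside a subset of $M$ of codimension $n-k+1\ge2$, and it is surjective. So pullback is an injective, $\GL(V)$-equivariant homomorphism of graded $S$-algebras $B'\to\bC[M]$. We claim that its image is $\cO_{Z'}$. In the skew case this is immediate from \eqref{eq:gens}. In the symmetric case, it suffices by \eqref{eq:gens} to see that the maximal minors of $\phi$ span the only copy of $\lw^{2k}V^*$ in
\[
  \bC[M]_k=\bigoplus_{j}\Sym^{2k-2j}(N\otimes V^*)\otimes\Sym^j(\lw^2V).
\]
The action of the scalars in $\GL(V)$ forces $j=0$, and then the Cauchy formula gives multiplicity $\dim\lw^{2k}N=1$.
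\end{proof}

From now on we identify $B'$ with $\bC[M]^K$. Since $\sigma_{\kappa P_0}(\phi,z)=\sigma_{P_0}(\phi\kappa,z)$ for $\kappa\in K$, we have
\begin{equation} \label{eq:indep}
  b(\sigma_P(\phi,z))=b(\phi,z)\qquad\text{for all $b\in B'$ and all $P\in\IGr$.}
\end{equation}

\begin{proof}[Proof of (b)]
By \eqref{eq:hilb}, it is enough to prove linear independence. Suppose that $\sum_i b_i\chi(a_i)=0$ on $Y$, with $b_i\in B'$. The points $(\phi,z)$ for which $\phi$ is injective and $x$ has $2k$ distinct eigenvalues form a dense open subset of $M$. We show that each $b_i$ vanishes at such a point. After moving the point by $K$, we may assume that $x\in\ft$.

For $w\in\fW$, the coordinate subspace $wP_0\in\IGr$ is preserved by $x$, and the eigenvalues of $x$ on it are the coordinates of $w^{-1}x\in\ft$. Evaluate the relation at the points $\sigma_{wP_0}(\phi,z)$ of $Y$. By \eqref{eq:key} and \eqref{eq:indep}, the polynomial
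\[
  \sum_i b_i(\phi,z)\,a_i\ \in\ \Lambda
\]
vanishes on the orbit $\fW x$. This orbit is free, so the $\fS_k$-invariant functions on it form a space of dimension $2^m$. Restriction maps $\Lambda$ onto this space, and maps $\Theta$ to the constants. The $2^m$ elements $a_i$ generate $\Lambda$ as a $\Theta$-module by Nakayama's lemma. So their restrictions span the space, and hence are linearly independent. Thus $b_i(\phi,z)=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\theta\in\Theta$ be homogeneous of positive degree. The function $\tilde\theta\circ x$ on $M$ is $K$-invariant, so it belongs to $B'$. It is also $\GL(V)$-invariant and has positive degree, so it belongs to $S_+B'$ by \eqref{eq:gens}. Every point of $Y$ has the form $\sigma_{P_0}(\phi,z)$, so \eqref{eq:key} shows that the restriction of this function to $Y$ is $\chi(\theta)$. Hence $\chi(\Theta_+)\subseteq S_+B$, and $\chi$ induces a homomorphism $A\to B/S_+B$. Now apply $\Tor^S_*(-,\bC)$ to the decomposition $B=\bigoplus_i\chi(a_i)B'$.
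\end{proof}

\begin{remark}
We have shown that $B=\cO_{Z'}\otimes_\Theta\Lambda$. Up to sign conventions, this is the factorization ring $\cO_{\tilde Z}$ of \cite[\S 4.2]{SS2}. That it is a normal domain is now a consequence, since $Y$ is smooth and irreducible.
\end{remark}

\section{Cohomology of the periplectic Grassmannian} \label{sec:super}

\subsection{Statement of results}

We add the following notation.
\begin{itemize}
\item $\bV=V\oplus V^*$, with $V$ even and $V^*$ odd. It carries the odd symmetric form $\langle\,,\rangle$ given by evaluation.
\item $\bG=\mathbf{Pe}(\bV)$ is the supergroup preserving the form. Its even subgroup is $\GL(V)$, and the odd part of its Lie superalgebra is $\fg_1=W$.
\item $X$ is the periplectic Grassmannian, which parametrizes isotropic subspaces of $\bV$ of dimension $r|n-r$. As always, $0<r<n$.
\item $Z'$ and $A$ are as in \S\ref{ss:invariants}. So $A$ is the singular cohomology ring of the Lagrangian Grassmannian of $\bC^{2(n-r)}$ if $2r>n$, and of the connected maximal orthogonal Grassmannian of $\bC^{2r}$ if $2r\le n$.
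\end{itemize}

\begin{theorem}[{Sam--Snowden \cite[Theorem 5.1]{SS2}}] \label{thm:main}
The following statements hold.
\begin{enumerate}
\item The graded algebra $\rH^*(X,\cO_X)^{\bG}$ is naturally isomorphic to $A$.
\item The multiplication map $A\otimes E\to\rH^*(X,\cO_X)$ is an isomorphism for a canonical graded $\bG$-subrepresentation $E\subseteq\rH^*(X,\cO_X)$.
\item As a representation of $\GL(V)$, the space $E^i$ is canonically isomorphic to
\[
  \bigoplus_{p\ge0}\Tor^S_p(\cO_{Z'},\bC)_{i+p}.
\]
Explicitly, it is the sum of the $L_D$ over all $D\subseteq\Omega$ with $k\cdot\#D=i$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{SS2}, part (c) is printed with the image $Z$ of $Z'$ in $W$ in place of $Z'$. This makes no difference if $2r>n$. If $2r\le n$, it is a misprint, and the proof given there uses $Z'$. For example, if $n=2$ and $r=1$, then $Z=W$ would give $E=\bC$, whereas $\rH^1(X,\cO_X)=\lw^2V^*$.
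\end{remark}

\subsection{The associated graded sheaf}

Let $\cJ\subset\cO_X$ be the ideal generated by the odd functions.

\begin{lemma}
The ordinary scheme underlying $X$ is $\Gr$, and $\bigoplus_p\cJ^p/\cJ^{p+1}=\lw\xi$ as $\GL(V)$-equivariant sheaves of algebras.
\end{lemma}

\begin{proof}
The complex points of $X$ are the subspaces $\bR=R\oplus Q^*$, where $R\in\Gr$ and $Q=V/R$. Identify $\bV/\bR=Q\oplus R^*$ with an isotropic complement of $\bR$. The graphs of maps $\psi\colon\bR\to\bV/\bR$ form a chart of the super Grassmannian, and isotropy of the graph is a linear condition on $\psi$. So $X$ is covered by affine superspaces, and its tangent space at $\bR$ is the subspace of $\Hom(\bR,\bV/\bR)$ defined by
\[
  \langle\psi u,v\rangle+(-1)^{|\psi||u|}\langle u,\psi v\rangle=0.
\]
An even solution is determined by an arbitrary map $R\to Q$, which gives the usual chart of $\Gr$. An odd solution consists of a skew-symmetric map $R\to R^*$ and a symmetric map $Q^*\to Q$. This description of the tangent space does not depend on the complement. Dualizing gives $\cJ/\cJ^2=\xi$, and the charts show that $\cJ^p/\cJ^{p+1}=\lw^p\xi$.
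\end{proof}

Write $\cH=\rH^*(X,\cO_X)$, and let $\cH^q_D$ be the $L_D$-isotypic component of $\cH^q$.

\begin{proposition} \label{prop:gr}
There is a canonical $\GL(V)$-equivariant isomorphism $\cH\cong\rH^*(\Gr,\lw\xi)$. It preserves cohomological degree, and it preserves all products in which one factor is $\GL(V)$-invariant.
\end{proposition}

\begin{proof}
The $\cJ$-adic filtration is finite, and gives a multiplicative, $\GL(V)$-equivariant spectral sequence from $\rH^*(\Gr,\lw\xi)$ to $\cH$. Its differentials raise cohomological degree by one, so they vanish by the parity statement in Corollary~\ref{cor:bott}. Thus $\gr\cH=\rH^*(\Gr,\lw\xi)$ as algebras.

By the same corollary, the filtration on $\cH^q_D$ has a single nonzero graded piece, in filtration degree $q+\delta(D)$. This identifies $\cH^q_D$ with its associated graded, and so identifies $\cH$ with $\gr\cH$. Multiplication maps $\cH^{q'}_\emptyset\otimes\cH^q_D$ to $\cH^{q'+q}_D$. The filtration degrees $q'$ and $q+\delta(D)$ of the factors add up to that of the target, so this product agrees with the one in $\gr\cH$.
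\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $b\ge0$, let $\cH^q(b)$ be the sum of the $\cH^q_D$ with $\#D=b$.

\begin{lemma} \label{lem:stable}
Each $\cH^q(b)$ is a $\bG$-subrepresentation of $\cH^q$.
\end{lemma}

\begin{proof}
If $m=0$, then $\cH^q(b)$ is $0$ or $\cH^q$ by Proposition~\ref{prop:bott}. Assume that $m\ge1$. We must show that $\cH^q(b)$ is stable under $\fg_1$. Every highest weight of $\fg_1\otimes L_D$ is the sum of $\nu(D)$ and a weight of $\fg_1$, and the weights of $\fg_1$ have the form $\pm(\epsilon_i+\epsilon_j)$. So it suffices to show that $\nu(D)$ and $\nu(D')$ differ in at least three coordinates when $\#D\ne\#D'$.

Put $c=\#D$ in the skew case and $c=-\#D$ in the symmetric case, and define $c'$ likewise from $D'$. We may assume that $c<c'$. The run $m,\dots,-m$ in $\nu(D)+\rho$ lies $c$ places to the right of its position in $\rho$. Hence $\nu(D)$ equals $c$ in these $2m+1\ge3$ positions. In the same way, $\nu(D')$ equals $c'$ on a run further to the right. Being weakly decreasing, it is at least $c'$ in the former positions.
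\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\GL(V)$-invariants of $\Tor^S_*(\cO_{Z'},\bC)=\bigoplus_D L_D$ are the scalars. So Theorem~\ref{thm:det}(c), Lemma~\ref{lem:tor} and Proposition~\ref{prop:gr} give an isomorphism of graded algebras $A\cong\cH^{\GL(V)}$, and a $\GL(V)$-equivariant isomorphism of $A$-modules
\[
  A\otimes\Tor^S_*(\cO_{Z'},\bC)\to\cH
\]
that takes $A^j\otimes\Tor^S_p(\cO_{Z'},\bC)_{i+p}$ into $\cH^{i+j}$. Let $E$ be the image of $1\otimes\Tor^S_*(\cO_{Z'},\bC)$. Then (c) holds, and $A\otimes E\to\cH$ is an isomorphism. Since $A^0=\bC$ and $L_D$ occurs in $E$ in degree $k\cdot\#D$, we have
\[
  E=\bigoplus_{b\ge0}\cH^{kb}(b).
\]
This is a canonical $\bG$-subrepresentation by Lemma~\ref{lem:stable}, which proves (b).

The same lemma with $b=0$ shows that $\fg_1$ preserves $\cH^{\GL(V)}$. It acts there by zero, because $0$ is not a weight of $\fg_1$. Hence $\cH^{\bG}=\cH^{\GL(V)}$, which proves (a).
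\end{proof}

\subsection{Irreducibility}

The abstract of \cite{SS2} also describes $E$ as semisimple. This is not part of Theorem~\ref{thm:main}, but it follows quickly from our description of the weights. For the action on syzygies constructed algebraically by Sam, irreducibility of the linear strands is proved in \cite{sam}.

\begin{proposition}
Each nonzero $E^{kb}=\bigoplus_{\#D=b}L_D$ is an irreducible representation of $\bG$.
\end{proposition}

\begin{proof}
We consider only sets $D$ of size $b$. The entries of $\nu(D)+\rho$ greater than $m$ occupy positions independent of $D$, and they determine $D$. The same is true of the entries less than $-m$. So if $\nu(D')-\nu(D)$ is a weight of $\fg_1$, then exactly one entry of each kind changes. Thus $D'$ arises from $D$ by a \emph{raising move}, which replaces entries $(i,-i-1)$ with $(i+1,-i)$ for some $i>m$, or by a \emph{lowering move}, which does the reverse. These moves connect all subsets of $\Omega$ of size $b$. A subrepresentation is a sum of some of the $L_D$. So it suffices to show, for a raising move from $D$ to $D'$, that a subrepresentation containing one of $L_D$ and $L_{D'}$ contains the other.

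Let $p<q$ be the positions of $i$ and $-i-1$, and let $v\in L_D$ be a highest weight vector, of weight $\nu=\nu(D)$. We have $q-p=i+m+1$, so $\nu_p-\nu_q=i-m>0$. Choose $e_\pm\in\fg_1$ of weights $\pm(\epsilon_p+\epsilon_q)$ such that $[e_+,e_-]$ is the diagonal matrix with entries $1$ and $-1$ in positions $p$ and $q$, and zeros elsewhere.

Consider any other move available at $D$, in positions $p'<q'$. If it raises $(j,-j-1)$, then $p'>p$ or $q'>q$, according as $j<i$ or $j>i$. If it lowers $(j+1,-j)$, then $q'<q$ or $p'<p$, according as $j<i$ or $j>i$. In each case the new highest weight dominates neither of $\nu\pm(\epsilon_p+\epsilon_q)$. It follows that $e_+v\in L_{D'}$ and $e_-v=0$. Hence $e_-e_+v=(i-m)v\ne0$, which proves the claim.
\end{proof}

\end{document}
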